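# Real structures on non-Kähler surfaces of non-negative Kodaira dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Frediani's theorem on real primary Kodaira surfaces to all non-Kähler compact complex surfaces of non-negative Kodaira dimension, minimal or not: the oriented topological type of a real structure determines its deformation class. For minimal surfaces we list all the classes, determine their real loci and moduli, and treat arbitrary finite groups of holomorphic and antiholomorphic symmetries. We count the real secondary Kodaira surfaces, and correct the published count for primary ones from 17 and 13 to 13 and 9.

## 1. Introduction

A *Klein action* on a compact connected complex manifold $X$ is a faithful action of a finite group $G$ by holomorphic or antiholomorphic maps. A *real structure* is an antiholomorphic involution $\sigma$, and $X(\mathbb R)$ is its fixed locus. As in [DIK], *deformation equivalence* is generated by isomorphisms and smooth equivariant families. It implies the existence of an orientation-preserving equivariant diffeomorphism.

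The lifts of the elements of $G$ to the universal cover form the *orbifold fundamental group* $\Pi$:
$$1\to\Gamma=\pi_1(X)\to\Pi\to G\to1 .$$
Isomorphisms of orbifold groups are required to commute with the projections to $G$.

### Previous results

Frediani [Fr] proved that for a real **primary** Kodaira surface, $\Pi$ determines the differentiable type, and each type has an irreducible connected moduli space. She lists 17 or 13 types, according as the torsion order $m$ of $H_1(X,\mathbb Z)$ is even or odd.

Catanese and Frediani treated hyperelliptic surfaces in [CF1]. In [CF2] they reproved the connectedness theorem of [Fr] and extended it to certain principal elliptic bundles over two-dimensional tori. They also stated there the conjecture that, for surfaces of special type, the oriented differentiable type of a real structure determines its deformation class.

Degtyarev, Itenberg and Kharlamov [DIK] studied finite Klein actions on K3 surfaces and two-dimensional tori. Khaled [Kh] classified real primary Hopf surfaces. Without a group action, the deformation theory of non-Kähler elliptic surfaces is in Friedman–Morgan [FM, §II.7].

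I know of no earlier classification of real secondary Kodaira surfaces or of real non-Kähler properly elliptic surfaces.

### New results

Let $\mathcal N$ be the class of compact complex surfaces with odd $b_1$ and Kodaira dimension $\kappa\ge0$. These are all the non-Kähler surfaces outside class VII. The minimal ones are the primary and secondary Kodaira surfaces ($\kappa=0$) and the minimal properly elliptic surfaces with odd $b_1$ ($\kappa=1$).

**Theorem A.** *Let $X,X'$ be real surfaces in $\mathcal N$, not necessarily minimal.*

1. *They are deformation equivalent if and only if there is an orientation-preserving equivariant homeomorphism between them.*
2. *The orientation condition can be dropped if $\kappa=0$ or if $X$ is not minimal. For minimal surfaces with $\kappa=0$, an isomorphism of orbifold groups suffices.*
3. *Minimal surfaces with $\kappa=1$ and a given orbifold group form at most two classes. There are such surfaces that are equivariantly diffeomorphic, and deformation equivalent as complex surfaces, but not as real surfaces.*
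4. *Let $X$ be minimal, with base of genus $g$ and $n$ multiple fibres. Its deformation class is the set of fibres of one real-analytic family over a cell of dimension $4g-2+n$. Each marked surface (§8) occurs exactly once in this family.*

To list the classes, define a **symbol** to be the following data. We write $\{\beta\}\in[0,1)$ for the representative of $\beta\in\mathbb Q/\mathbb Z$.

* A closed connected oriented surface $B$ with an orientation-reversing involution $p\mapsto\bar p$. Its fixed points are called *real*, and its fixed circles *ovals*.
* A *type*, I or II, which specifies an involution $\tau$ of $\mathbb Z^2$ and a vector $v$:
$$\text{I: }\ \tau(\alpha,\beta)=(\alpha,-\beta),\ v=(0,1);\qquad \text{II: }\ \tau(\alpha,\beta)=(-\beta,-\alpha),\ v=(1,1).$$
* A rational number $d>0$, a finite invariant set $S\subset B$, and labels $\xi_p=(\alpha_p,\beta_p)\in(\mathbb Q/\mathbb Z)^2$ of orders $n_p\ge2$ for $p\in S$, such that
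$$\xi_{\bar p}=-\tau\xi_p,\qquad \sum\xi_p\equiv dv \pmod{\mathbb Z^2},\qquad \chi(B)\le\sum(1-1/n_p).$$
* In type I only:
  * a locally constant sign $s=\pm1$ on the ovals minus $S$, which changes at a real point $p\in S$ exactly when $\alpha_p=\frac12$;
  * an element $\omega(O)\in\mathbb Z/2$ for each oval $O$, with $\sum_O\omega(O)\equiv d-\sum\{\beta_p\}\pmod 2$ (an empty sum is $0$);
  * an element $\nu\in\mathbb Z/2$, present only if there is no oval and no $\alpha_p$ equals $\frac12$.

An isomorphism of symbols is an orientation-preserving equivariant homeomorphism of $B$ that preserves all the data.

**Theorem B.** *Deformation classes of minimal real surfaces in $\mathcal N$ correspond bijectively to isomorphism classes of symbols. Here $B$ is the base of the elliptic fibration and the $n_p$ are the multiplicities of its fibres.*

Proposition 7 reads the real locus off the symbol. The number $d$ is an invariant of $\pi_1(X)$, and $d=m$ for primary Kodaira surfaces.

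**Theorem C.** *The number of deformation classes, equivalently of topological types, of minimal real Kodaira surfaces with given multiplicities and given $d$ is as follows.*

| multiplicities | $d$ even | $d$ odd | $d$ has denominator 2 | denominator 3 | denominator 4 | denominator 6 |
|---|---|---|---|---|---|---|
| none (primary) | 13 | 9 | – | – | – | – |
| (2,2,2,2) | 49 | 46 | 11 | – | – | – |
| (3,3,3) | 18 | 18 | – | 12 | – | – |
| (2,4,4) | 32 | 32 | 18 | – | 2 | – |
| (2,3,6) | 14 | 14 | 8 | 7 | – | 4 |

*The real loci that occur are exactly $4\mathbb T$, $4\mathbb K$, and $a\mathbb T\sqcup b\mathbb K$ with $a+b\le3$. Here $\mathbb T$ is the torus and $\mathbb K$ the Klein bottle.*

The first row corrects [Fr]. The repetitions in her list are identified in §6.

**Theorem D.**

1. *Let a finite group $G$ have Klein actions on minimal surfaces $X,X'\in\mathcal N$. Every isomorphism of orbifold groups is induced by an equivariant diffeomorphism. If this diffeomorphism preserves orientation, then $X'$ is equivariantly deformation equivalent to $X$ or to its conjugate $\bar X$.*
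2. *Consider principal holomorphic torus bundles of any dimension over curves of genus $g\ge1$, with non-zero Chern class if $g=1$. Two real manifolds of this kind are deformation equivalent if and only if their orbifold groups are isomorphic.*

## 2. Seifert manifolds and their symmetries

Let $U$ be $\mathbb C$ or the upper half-plane $\mathbb H$, and let $V$ be a complex vector space. We call a compact manifold $X=(U\times V)/\Gamma$ a *Seifert manifold* if:

* $\Gamma$ acts freely and properly by holomorphic maps $(z,w)\mapsto(\gamma z,\,w+f_\gamma(z))$;
* the kernel of its action on $U$ is a lattice $\Lambda$ of translations of $V$;
* $\Delta=\Gamma/\Lambda$ acts properly on $U$.

Put $T=V/\Lambda$, $B=U/\Delta$ and $P=U\times T$. Then $P$ is a $\Delta$-equivariant principal $T$-bundle over $U$, and $X=P/\Delta$.

A basis of $\Lambda$ splits $P$ into equivariant circle bundles. Their orbifold degrees form the *Euler vector* $e\in\Lambda\otimes\mathbb Q$. Up to a universal sign, $e$ is the class of the extension $\Gamma$ in $H^2(\Delta,\Lambda\otimes\mathbb Q)=\Lambda\otimes\mathbb Q$.

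**Lemma 1.** *The minimal surfaces in $\mathcal N$ are exactly the Seifert surfaces with $e\ne0$. They have $\kappa=0$ if $U=\mathbb C$, and $\kappa=1$ if $U=\mathbb H$.*

*Proof.* We use two facts from Kodaira's classification (see [W, §7], [FM, §II.7], and the summary in [CS]).

* A minimal surface in $\mathcal N$ is elliptic, and all its fibres are smooth or multiples of smooth curves. In particular $c_1^2=c_2=0$, and the smooth fibres are all isomorphic.
* An elliptic surface with such fibres has $\kappa=-\infty$, $0$ or $1$ according as its base orbifold has positive, zero or negative Euler characteristic.

So the base orbifold is $U/\Delta$. The normalised pull-back of $X$ to $U$ is a holomorphic elliptic fibre bundle. It is trivial because $U$ is Stein and contractible. Hence $\Gamma$ acts on $U\times\mathbb C$ by maps $(\gamma z,\,a_\gamma w+f_\gamma(z))$.

If some $a_\gamma\neq1$, the coinvariants of $\Lambda$ are finite and $b_1=2g$, which is excluded. If all $a_\gamma=1$, the five-term homology sequence gives $b_1=2g+2$ when $e=0$, and $b_1=2g+1$ otherwise. This also proves the converse, since a Seifert surface is aspherical and therefore minimal. ∎

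In the rest of §2 and in §3, we assume one of the following:

* $X$ is a Seifert surface with $e\ne0$, with any Klein action;
* $X$ is a Seifert manifold with $U=\mathbb H$ or $e\neq0$, with a real structure.

Let $\varepsilon:\Pi\to\{\pm1\}$ equal $-1$ exactly on the antiholomorphic elements.

**Lemma 2.** *The centre of $\Gamma$ is $\Lambda$. Every $\pi\in\Pi$ has the form*
$$\pi(z,w)=(q_\pi z,\ A_\pi w+f_\pi(z)).\tag{1}$$
*Here $A_\pi=1$ if $\varepsilon(\pi)=1$, and otherwise $A_\pi$ is one fixed antilinear involution $\tau$, with $\tau e=-e$. The kernel $\widehat\Lambda$ of the action on $U$ is a lattice of translations and equals the centraliser of $\Gamma$ in $\Pi$.*

*Proof.* The centre of $\Delta$ is trivial unless $\Delta$ is a lattice of translations of $\mathbb C$. In that case the commutator pairing of $\Gamma$ is $(a,b)\mapsto\pm\det(a,b)\,e$, which is non-degenerate. So $Z(\Gamma)=\Lambda$.

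Thus $\pi$ normalises $\Lambda$ and descends to $U\times T$. Holomorphic functions on $T$ are constant, so $\pi$ permutes the fibres. On each fibre it is affine, with linear part given by its action on $\Lambda$. This proves (1).

Naturality of $e$ gives $A_\pi e=\varepsilon(\pi)e$. If $\dim V=1$ and $e\ne0$, this equation determines the linear or antilinear map $A_\pi$ and shows that it is as claimed. For a real structure the claim holds because $A$ factors through $\Pi/\Gamma$.

An element of $\widehat\Lambda$ is holomorphic and has a power in $\Lambda$. So it is a translation, and it centralises $\Gamma$. Conversely, suppose $\pi$ centralises $\Gamma$. Then $A_\pi=1$, so $\pi$ is holomorphic, and a power of $\pi$ lies in $Z(\Gamma)$. Thus $q_\pi$ has finite order and commutes with $\Delta$. If it were non-trivial, its unique fixed point would be fixed by the cocompact discrete group $\Delta$, which is impossible. ∎

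The group $Q=\Pi/\widehat\Lambda$ contains $\Delta$ with finite index, so it is a discrete cocompact group of isometries of $U$. For a real structure, $\widehat\Lambda=\Lambda$.

## 3. From groups to deformations

We use the following averaging principle: *a smooth $Q$-equivariant affine bundle over $U$ has an invariant smooth section.* To see this, take a compactly supported smooth function whose $Q$-translates sum to $1$. Use these translates as weights to average the translates of any section.

The next lemma is a case of Conner–Raymond rigidity for Seifert fibrations [LR].

**Lemma 3.** *An isomorphism $\phi:\Pi\to\Pi'$ of orbifold groups is induced by a diffeomorphism*
$$\Phi(z,w)=(k(z),\ \phi_Vw+h(z)),$$
*where $\phi_V:V\to V'$ is the real-linear extension of $\phi|_\Lambda$.*

*Proof.* By Lemma 2, $\phi$ respects $\Lambda$, $\widehat\Lambda$, $A$ and $\varepsilon$. It therefore induces an isomorphism $Q\to Q'$. Also $U=U'$, since $U=\mathbb C$ exactly when $Q$ is virtually abelian.

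If $U=\mathbb C$, Bieberbach's theorem gives an equivariant affine isomorphism $k$. If $U=\mathbb H$, choose a torsion-free subgroup $Q_0\subset\Delta$ that is normal and of finite index in $Q$. There is a unique $Q_0$-equivariant harmonic map $k:\mathbb H\to\mathbb H$, and it is a diffeomorphism (Eells–Sampson, Hartman, Schoen–Yau; see [J, Ch. 3]). By uniqueness, $k$ is $Q$-equivariant.

For $z\in U$, consider the affine maps $\{z\}\times V\to\{k(z)\}\times V'$ with linear part $\phi_V$. They form an affine bundle over $U$, on which $\pi$ acts by $a\mapsto\phi(\pi)a\pi^{-1}$. The subgroup $\widehat\Lambda$ acts trivially. A $Q$-invariant section is the required $\Phi$. ∎

The *sign* of $\phi$ is the pair of signs recording whether $k$ and $\phi_V$ preserve orientation. Their product is the degree of the induced map $X\to X'$. By asphericity, it is also the degree of any map inducing $\phi|_\Gamma$.

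For real structures, we may compose $\phi$ with conjugation by an antiholomorphic element. This changes the first sign. For surfaces it changes both signs.

Now regard (1) only as a smooth action. Call a triple $(I,j,\theta)$ *admissible* if:

* $I$ is a complex structure on $U$ with $(q_\pi)_*I=\varepsilon(\pi)I$;
* $j$ is a linear complex structure on $V$ with $A_\pi j=\varepsilon(\pi)jA_\pi$;
* $\theta=dw+\eta$, with $\eta\in\Omega^1(U,V)$, is a connection satisfying $\pi^*\theta=A_\pi\theta$.

Such connections exist by averaging. Define $J(I,j,\theta)=I\oplus j$ on the tangent bundle $\ker\theta\oplus V$ of $U\times V$.

**Lemma 4.** *The structure $J(I,j,\theta)$ is integrable, and $\Pi$ acts holomorphically or antiholomorphically according to $\varepsilon$. The original complex structure has this form. Two admissible triples inducing the same orientations on $U$ and on $V$ are joined by a smooth path of admissible triples.*

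*Proof.* The $(1,0)$-forms are spanned by $dz$, for a local $I$-holomorphic coordinate $z$, and by the forms $\lambda\circ\theta$, for $j$-linear $\lambda:V\to\mathbb C$. The form $d(\lambda\circ\theta)$ is pulled back from $U$, so it is a multiple of $dz\wedge d\bar z$. Having no $(0,2)$-part, it satisfies the integrability condition. The assertion about $\Pi$ follows from admissibility.

To recover the original structure, average among the connections for which $\eta$ has type $(1,0)$.

It remains to see that each of the three choices is connected. With the orientation fixed, $I$ is the conformal class of a $Q$-invariant metric, and these metrics form a convex set. The connections form an affine space. If $\varepsilon$ is trivial, the $j$ with given orientation form a connected homogeneous space. Otherwise $j$ amounts to an isomorphism from the $(+1)$-eigenspace of $\tau$ to its $(-1)$-eigenspace. These isomorphisms form two components, distinguished by the orientation of $j$. ∎

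**Proposition 5.** *If $\phi$ has sign $(+,+)$, there is an equivariant deformation from $X$ to $X'$ inducing $\phi$. If it has sign $(-,-)$, there is one from $\bar X$ to $X'$.*

*Proof.* The map $\Phi$ pulls an admissible triple for $X'$ back to an admissible triple. Lemma 4 joins it to the triple $(I,j,\theta)$ of $X$, or to the triple $(-I,-j,\theta)$ of $\bar X$. ∎

This proves Theorem D(1). It also proves Theorem A(1) for minimal surfaces, because for a real surface the sign $(-,-)$ can be changed to $(+,+)$.

For a real surface $X$, let $X^*$ be the real surface defined by $(I,-j,\theta)$. The same argument gives:

$(*)$ *A minimal real surface in $\mathcal N$ with the same orbifold group as $X$ is deformation equivalent to $X$ or to $X^*$.*

## 4. Proof of Theorem B

### Equivariant line bundles

Let $Q$ be a discrete cocompact group of isometries of $U$ whose orientation-preserving subgroup $\Delta$ has index two. Put $B=U/\Delta$ and $F=U/Q$. Let $S\subset B$ be the set of cone points, with orders $n_p$.

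We consider three kinds of topological complex line bundles on $U$:

* $\Delta$-equivariant bundles;
* *Real* bundles, on which $Q$ acts with $Q\setminus\Delta$ acting antilinearly;
* *linear* bundles, on which all of $Q$ acts linearly.

Over $p\in S$, the rotation by $2\pi/n_p$ acts on the fibre by $\exp(2\pi i x_p)$. We call $x_p\in\frac1{n_p}\mathbb Z/\mathbb Z$ the *local invariant*. Real bundles have $x_{\bar p}=x_p$, and linear bundles have $x_{\bar p}=-x_p$.

Let $D=\sum a_pp$ with $a_p\in\frac1{n_p}\mathbb Z$. Clutching by $z^{n_pa_p}$ gives a $\Delta$-equivariant bundle $\mathcal O(D)$ of degree $\sum a_p$ with local invariants $a_p$. It is Real if $a_{\bar p}=a_p$. It is linear if $a_{\bar p}=-a_p$ and there are no ovals.

In each case, $\mathcal O(D)$ is characterised by having an invariant section, non-zero away from $S$, with winding number $n_pa_p$ at the points over $p$. Indeed, the quotient of two such bundles has an invariant section with all winding numbers zero. Near each puncture this section is $\pm\exp f$ with $f$ equivariant, so it can be deformed to extend without zeros. Hence $\mathcal O(D)$ is natural under orientation-preserving equivariant homeomorphisms.

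**Lemma 6.**

(a) *$\Delta$-equivariant bundles are classified by their degree and local invariants. The only relation is $\deg\equiv\sum x_p\pmod 1$.*

(b) *A Real bundle is uniquely of the form $\mathcal O(\sum\{x_p\}p)\otimes E$, with $E$ a Real line bundle on $B$. The bundle $E$ is classified by its degree and the Stiefel–Whitney numbers $\omega(O)$ of its real part on the ovals. The only relation is $\sum\omega(O)\equiv\deg E\pmod2$.*

(c) *A linear bundle has degree $0$. Let $s=\pm1$ be the scalar by which a reflection acts on the fibres over its mirror. Then $s$ changes at a real point $p\in S$ exactly when $x_p=\frac12$. All data $(x_p,s)$ satisfying this rule and $x_{\bar p}=-x_p$ occur. They determine the bundle if there is an oval. Otherwise they are shared by exactly two bundles, which differ by the generator of $H^2(F,\mathbb Z)=\mathbb Z/2$.*

*Proof.* After tensoring with $\mathcal O(-\sum\{x_p\}p)$, the stabilisers in $\Delta$ act trivially, so the bundle descends to $B$. This proves (a). It reduces (b) to the classification of Real line bundles on $B$ stated there, which is in [BHH, §4].

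Linear bundles are classified by $H^2(Q,\mathbb Z)$, by the exponential sequence and averaging. Their degree vanishes because $Q\setminus\Delta$ reverses orientation.

Consider the Leray spectral sequence $H^a(F,\mathcal H^b)\Rightarrow H^{a+b}(Q,\mathbb Z)$, where $\mathcal H^b$ has stalks $H^b(Q_z,\mathbb Z)$. The stabilisers $Q_z$ are finite. So $\mathcal H^1=0$, and $\mathcal H^2$ has stalks $\operatorname{Hom}(Q_z,S^1)$. We obtain the exact sequence
$$0\to H^2(F,\mathbb Z)\to H^2(Q,\mathbb Z)\to H^0(F,\mathcal H^2)\to H^3(F,\mathbb Z)=0 .$$
A section of $\mathcal H^2$ is a compatible family of characters of the stabilisers. A dihedral stabiliser is generated by two adjacent reflections whose product is the basic rotation. So such a family is exactly a collection $(x_p,s)$ as described.

Finally, $F$ has non-empty boundary if there is an oval, and is closed and non-orientable otherwise. Thus $H^2(F,\mathbb Z)$ is $0$ or $\mathbb Z/2$ respectively. ∎

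Suppose there is no oval, and consider the two bundles in (c).

If no $x_p$ equals $\frac12$, let $a_p\in(-\frac12,\frac12)$ represent $x_p$. The bundle is then $\mathcal O(\sum a_pp)\otimes E$ for a well-defined class $\nu=[E]\in H^2(F,\mathbb Z)$. This class distinguishes the two bundles.

If some $x_p=\frac12$, choose an anti-invariant $D$ representing the local invariants, with $a_p=\frac12$. The two bundles are $\mathcal O(D)$ and $\mathcal O(D-p+\bar p)$, because $\mathcal O(p-\bar p)$ comes from the generator of $H^2(F,\mathbb Z)$.

Now push the image of $p$ around an orientation-reversing loop in $F$ that avoids the other marked points, and lift this isotopy to $B$. The result is an orientation-preserving equivariant homeomorphism that exchanges $p$ and $\bar p$ and fixes the rest of $S$. We call it a *slide*. When $x_p=\frac12$, it exchanges the two linear bundles. By (b), it preserves every Real bundle.

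### The symbol of a surface

Let $X\in\mathcal N$ be real and minimal. The involution $\tau$ of $\Lambda$ has determinant $-1$, so it is conjugate to exactly one of the matrices of types I and II. The centraliser of either matrix in $GL_2(\mathbb Z)$ is $\{\pm1,\pm\tau\}$. Hence there is a **unique** positively oriented basis of $\Lambda$ in which $\tau$ has the standard form and $e=dv$ with $d>0$.

In this basis, $P$ is the product of the circle bundles of two line bundles $L_1,L_2$. Let $\alpha_p$ and $\beta_p$ be their local invariants. The group $\Delta$ acts freely on $P$ exactly when each $\xi_p=(\alpha_p,\beta_p)$ has order $n_p$.

* In type I, $L_1$ is linear and $L_2$ is Real of degree $d$. We take $s$ and $\nu$ from $L_1$, and $\omega$ from $L_2$.
* In type II, $Q\setminus\Delta$ exchanges $L_1$ and $L_2$ antilinearly. So giving $P$ is the same as giving the $\Delta$-equivariant bundle $L_1$, of degree $d$, and $\beta_p=\alpha_{\bar p}$.

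By Lemmas 1 and 6, these data form a symbol.

*Every symbol occurs.* Choose a complex structure on $B$ making the involution antiholomorphic, and uniformise the orbifold. Lemma 6 gives a $Q$-equivariant bundle $P$ with the prescribed invariants, which we may take smooth. The lifts of $Q$ to the universal cover of $P$ form a smooth action of the form (1). Apply the construction of Lemma 4 with the given orientations. Then $P\to U$ is a holomorphic principal bundle, hence trivial. So $P/\Delta$ is a real Seifert surface with the given symbol.

*Equivalent surfaces have isomorphic symbols.* A deformation gives an orientation-preserving equivariant diffeomorphism, and hence an isomorphism $\phi$ of sign $(+,+)$. The map $\phi_V$ respects $\tau$, $e$ and the orientation, so it matches the preferred bases. Thus $\Phi$ identifies the equivariant bundles, and $k$ induces an isomorphism of symbols.

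*Isomorphic symbols give equivalent surfaces.* Lift the isomorphism to $U$. By Lemma 6, after composing with a slide if necessary, it is covered by an isomorphism of equivariant bundles $P\to P'$. Lifting to universal covers gives an isomorphism $\Pi\to\Pi'$ of sign $(+,+)$. Proposition 5 now applies. ∎

## 5. The real locus

Call a real point $p\in S$ *even* if $n_p$ is even. The even points cut the ovals that contain them into *segments*. The two ends of a segment may be the same point.

In type I, $s$ is constant on each segment and on each oval without even points. In that type, call an even point *Möbius* if $\frac{n_p}2\beta_p=0$ in $\mathbb Q/\mathbb Z$.

**Proposition 7.** *The real locus of a minimal real surface in $\mathcal N$ is the disjoint union of the following pieces.*

* *In type II, each oval without even points gives $\mathbb T$, and each segment gives $\mathbb K$.*
* *In type I, only the parts with $s=1$ contribute.*
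  * *An oval $O$ without even points gives $2\mathbb T$ if $\omega(O)+\sum_{p\in O\cap S}n_p\{\beta_p\}$ is even, and $\mathbb T$ otherwise.*
  * *A segment with $0$, $1$ or $2$ Möbius ends gives $\mathbb T$, $\mathbb K$ or $2\mathbb K$ respectively.*

*Proof.* Since $\Delta$ acts freely on $P$, we have $X(\mathbb R)=\bigsqcup_r P^r/\Delta_r$. Here $r$ runs over the $\Delta$-conjugacy classes of reflections in $Q$, and $\Delta_r$ is the stabiliser of the mirror of $r$.

The image of a mirror in $B$ passes through points of odd order and turns back at even points. So it is either an oval without even points, with $\Delta_r\cong\mathbb Z$, or a segment, with $\Delta_r$ generated by half-turns at its two ends.

In type II, the fixed set in each fibre over the mirror is one circle. In type I it is two circles if $s=1$, and is empty if $s=-1$. Thus $P^r$ consists of cylinders. The group $\Delta_r$ commutes with $T$, so it preserves the orientation of the circles. A cylinder therefore gives a Klein bottle if its stabiliser contains a half-turn, and a torus otherwise. This settles type II.

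In type I, the half-turn at $p$ translates the fibre by $\frac{n_p}2\xi_p$. It preserves each of the two cylinders if $p$ is Möbius, and exchanges them otherwise. This gives the rule for segments.

Over an oval, the cylinders are exchanged exactly when the real part of $L_2$ is non-orientable. The canonical section of $\mathcal O(\sum\{\beta_p\}p)$ changes sign along the mirror at $p$ exactly when $n_p\{\beta_p\}$ is odd. This gives the rule for ovals. ∎

## 6. Kodaira surfaces

When $B$ is a sphere, symbols have a simple description.

* **One oval.** Then $\omega$ is determined by the other data. Besides $d$ and the type, the symbol consists of the multiset $M$ of labels in one hemisphere and the cyclic word $W$ of labels and signs along its boundary. Exchanging hemispheres gives the only identification,
$$(M,W)\sim(-\tau M,\ W^{\rm reversed}).$$
* **No oval.** By slides, the labels matter only as a multiset of conjugate pairs. In type I, $d-\sum\{\beta_p\}$ must be even.

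### Comparing $X$ with $X^*$

Passing from $X$ to $X^*$ changes the preferred basis by $-\tau$. This replaces each $\xi_p$ by $-\tau\xi_p=\xi_{\bar p}$ and leaves $d,s,\omega,\nu$ unchanged.

Suppose $\kappa=0$. Then either $B$ is a torus and $S=\emptyset$, or $B$ is a sphere with one of the four lists of multiplicities in Theorem C. We claim that the two symbols are isomorphic.

This is clear if $S=\emptyset$, and it follows from slides if there is no oval. Otherwise it suffices to have $M=-\tau M$ or $W=W^{\rm reversed}$. One of these holds when $M$ is empty or $W$ has at most one marked point. The only remaining case is $(2,2,2,2)$ with two real points. There $M=-\tau M$ in type I, and in type II both letters of $W$ equal $(\frac12,\frac12)$.

By $(*)$, **the orbifold group determines the deformation class of every minimal real Kodaira surface.**

For $\kappa=1$ this fails. Take a sphere with one oval, type II and $d=1$. Mark three real points with labels $(\frac12,\frac12)$, $(\frac13,\frac13)$, $(\frac23,\frac23)$, and one conjugate pair with labels $(\frac12,0)$, $(0,\frac12)$.

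An isomorphism between the symbols of $X$ and $X^*$ would fix the three real points, so it would preserve each hemisphere. But the labels in a given hemisphere differ. Hence $X$ and $X^*$ are not deformation equivalent as real surfaces, although they are equivariantly diffeomorphic by construction.

If we forget the involution, there is an orientation-preserving homeomorphism of the sphere that exchanges the pair and fixes the other three points. By Lemma 6(a) it identifies the two $\Delta$-equivariant bundles. Proposition 5, with $G$ trivial, shows that the complex surfaces are deformation equivalent. Together with $(*)$, this proves Theorem A(3).

### Proof of Theorem C

**Primary surfaces.** Here $H_1(X,\mathbb Z)\cong\mathbb Z^2\oplus\Lambda/\mathbb Ze$, so $d=m$. The torus has three orientation-reversing involutions, with $0$, $1$ or $2$ ovals. Type II therefore gives 3 symbols. Type I gives the following.

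* With no oval, there are 2 symbols if $d$ is even (the choice of $\nu$), and none if $d$ is odd.
* With one oval, there are 2 symbols (the choice of $s$).
* With two ovals, a translation commuting with the involution exchanges them. So we count unordered pairs $\{(s_1,\omega_1),(s_2,\omega_2)\}$ with $\omega_1+\omega_2\equiv d$. There are 6 if $d$ is even, and 4 if $d$ is odd.

The totals are **13** and **9**.

*Comparison with [Fr].* Her eight cases 1)A1) record the data of an *ordered* pair of ovals, so they reduce to 6 or 4 classes. Her four cases 1)A2)(a), which occur for even $m$, reduce to 2. Indeed, taking $g_3g_1$ as a new generator in place of $g_3$ turns the relation $\tilde\sigma^2=g_3g_1$ into $\tilde\sigma^2=g_3$. This accounts for $17-2-2=13$ and $13-4=9$.

**Multiplicities (2,2,2,2).** Write $\mathsf a=(\frac12,0)$, $\mathsf b=(0,\frac12)$, $\mathsf c=(\frac12,\frac12)$. In type I all three labels are fixed by $-\tau$, and $s$ changes at $\mathsf a$ and $\mathsf c$. The type I symbols are as follows.

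* *Four real points, $d\in\mathbb Z$.* The words $\mathsf{bbbb},\mathsf{aabb},\mathsf{ccbb},\mathsf{aacc}$ have two inequivalent choices of $s$. The words $\mathsf{abab},\mathsf{cbcb},\mathsf{aaaa},\mathsf{cccc},\mathsf{acac}$ have one.
* *Four real points, $d\notin\mathbb Z$.* The word $\mathsf{acbb}$ has two choices of $s$. The words $\mathsf{abcb},\mathsf{aaac},\mathsf{accc}$ have one.
* *Two real points.* There are three choices of $M$. The word is $\mathsf{bb}$ (two signs), $\mathsf{aa}$ or $\mathsf{cc}$ if $d\in\mathbb Z$, and $\mathsf{ac}$ otherwise.
* *An unmarked oval.* There are six choices of $M$ and two signs, and $d\in\mathbb Z$.
* *No oval.* The two pairs have labels $\mathsf{aa},\mathsf{bc},\mathsf{cc}$ or $\mathsf{bb}$ (two values of $\nu$) if $d$ is even. They have labels $\mathsf{ab}$ or $\mathsf{ac}$ if $d$ is odd.

In type II, real points have label $\mathsf c$, and $-\tau$ exchanges $\mathsf a$ and $\mathsf b$. With two real points, $M$ is $\mathsf c$ or $\mathsf a$. With an unmarked oval, $M$ is $\mathsf{cc},\mathsf{aa},\mathsf{ab}$ or $\mathsf{ac}$. With no oval, the pairs are $\mathsf{cc},\mathsf{aa}$ or $\mathsf{ac}$. In each of these lists, only the last entry has $d\notin\mathbb Z$.

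| | I, $d\in\mathbb Z$ | II, $d\in\mathbb Z$ | I, $d\notin\mathbb Z$ | II, $d\notin\mathbb Z$ |
|---|---|---|---|---|
| four real points | 13 | 1 | 5 | 0 |
| two real points | 12 | 1 | 3 | 1 |
| unmarked oval | 12 | 3 | 0 | 1 |
| no oval | 5 (even), 2 (odd) | 2 | 0 | 1 |

The totals are **49**, **46** and **11**.

In the three remaining cases some marked point is real, so there is an oval.

**Multiplicities (3,3,3).** Real labels are $\pm v/3$. With three real points, there are $2,1,1$ choices of labels for $3d\equiv0,1,2\pmod3$ respectively.

With one real point, there are five classes of conjugate pairs in either type. They contribute $0,1,1,2,2$ to $3d$. Combining them with the two real labels gives $4,3,3$ choices.

Each choice counts twice in type I, because of $s$, and once in type II. The totals are $3\cdot(6,4,4)=(\mathbf{18},\mathbf{12},\mathbf{12})$.

**Multiplicities (2,4,4).** Let $p,q$ have order 4 and let $r$ have order 2. We list the counts for $d\equiv0$, for $d\equiv\frac12$, and for each of $d\equiv\pm\frac14$.

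* *Type I, three real points.* Here $\beta_p,\beta_q\in\{\pm\frac14\}$, and the signs on the three arcs determine the $\alpha$'s. If $\beta_r=\frac12$, the signs are arbitrary. Up to exchanging $p$ and $q$, we get 12 symbols with $\beta_p=\beta_q$ ($d\equiv0$) and 8 with $\beta_p\ne\beta_q$ ($d\equiv\frac12$). If $\beta_r=0$, the sign must change at $r$. We then get 4 symbols with $\beta_p=\beta_q$ ($d\equiv\frac12$) and 4 with $\beta_p\ne\beta_q$ ($d\equiv0$). The count is $(16,12,0)$.
* *Type I, one real point.* Then $\xi_r=(0,\frac12)$. Six classes of pairs have $\beta_p=\pm\frac14$, and two have $2\beta_p=0$. With two signs, the count is $(12,4,0)$.
* *Type II, three real points.* The labels at $p,q$ are $\pm v/4$. The count is $(2,1,0)$.
* *Type II, one real point.* The seven classes of pairs have $4(\alpha_p+\beta_p)\equiv2,2,0,1,1,3,3\pmod 4$, and $d\equiv\alpha_p+\beta_p+\frac12$. The count is $(2,1,2)$.

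The totals are $(\mathbf{32},\mathbf{18},\mathbf 2)$.

**Multiplicities (2,3,6).** All points are real; we index them by their orders. We list the counts for a given $d$ of denominator $1,2,3,6$.

If all labels are multiples of $v$, they are $v/2$, $\pm v/3$, $\pm v/6$. This gives $(2,0,1,0)$, counted twice in type I and once in type II.

Otherwise the type is I, with $\alpha_2=\alpha_6=\frac12$ and $\alpha_3=0$. The 2-primary parts of $\beta_2,\beta_6$ are arbitrary, and the 3-primary parts of $\beta_3,\beta_6$ are non-zero. With two signs, this gives $(8,8,4,4)$.

The totals are $(\mathbf{14},\mathbf 8,\mathbf 7,\mathbf 4)$.

**Real loci.** If there are no even points, Proposition 7 gives at most four tori. Otherwise $B$ is a sphere, and we claim that there are at most as many components as segments. A Möbius point has $\alpha_p=\frac12$, so $s$ changes there. Hence each segment that contributes two components is followed by one that contributes none, which proves the claim.

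So four components require four real marked points. Among the symbols listed above, those with four components give only $4\mathbb T$ and $4\mathbb K$. Finally, the following type I words realise all twelve loci.

| word | real loci | word | real loci |
|---|---|---|---|
| $\mathsf{bbbb}$ | $\emptyset$; $4\mathbb T$ | $\mathsf{aaaa}$ | $4\mathbb K$ |
| $\mathsf{ccbb}$ | $\mathbb T$; $3\mathbb T$ | $\mathsf{cbcb}$ | $2\mathbb T$ |
| $\mathsf{aabb}$ | $2\mathbb K$; $\mathbb T\sqcup2\mathbb K$ | $\mathsf{abcb}$ | $\mathbb T\sqcup\mathbb K$ |
| $\mathsf{acbb}$ | $\mathbb K$; $2\mathbb T\sqcup\mathbb K$ | $\mathsf{aaac}$ | $3\mathbb K$ |

This proves Theorem C. ∎

## 7. Blow-ups and higher dimensions

### End of the proof of Theorem A(1) and A(2)

Only non-minimal surfaces remain. When $\kappa\ge0$, distinct $(-1)$-curves are disjoint. So $X$ is obtained from a real minimal surface $X_0$ by successively blowing up real points and conjugate pairs. These operations do not change $\Pi$ or the set of components of the real locus.

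Fix a *pattern*, which says at each step whether the centre is a conjugate pair or a point of a specified real component. The sequences of centres with this pattern form a connected manifold. Indeed, at each step the centre moves in a real component or in the complement of the real locus, and both are connected.

The blow-ups form a smooth equivariant family over this manifold. The manifold contains sequences of distinct points of $X_0$, for which the order of blowing up is irrelevant. Hence, for fixed $X_0$, the class of $X$ depends only on the number of pairs and the number of real centres on each component.

Let $h:X\to X'$ be an equivariant homeomorphism, inducing $\phi$. The minimal models have Euler characteristic and signature zero. So both surfaces are blown up $\chi(X)>0$ times and have signature $-\chi(X)$. Therefore $h$ preserves orientation.

The contractions to the aspherical minimal models have degree one. After replacing $h$ by $h\sigma$ if necessary, $\phi$ therefore has sign $(+,+)$. Proposition 5 gives a deformation from $X_0$ to $X_0'$ inducing $\phi$.

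Since $\Gamma$ is torsion-free, every involution in $\Pi$ is antiholomorphic. By (1), its fixed set in $U\times\mathbb C$ is a bundle of lines over a mirror, so it is non-empty and connected. Real components thus correspond bijectively to conjugacy classes of involutions in $\Pi$. It follows that the deformation matches the real components in the same way as $h$.

By Proposition 7, all components of $X_0(\mathbb R)$ have Euler characteristic zero. So the number of real centres belonging to a component $C$ of $X(\mathbb R)$ is $-\chi(C)$, which $h$ preserves. The number of pairs is then determined by $\chi(X)$. Blowing up the deformation of the minimal models along disjoint sections completes the proof. ∎

### Proof of Theorem D(2)

These bundles are Seifert manifolds with $S=\emptyset$, and §§2–3 apply to them. We can always make the first sign of $\phi$ positive. By Proposition 5, it suffices to find an automorphism of $\Pi$ of sign $(+,-)$.

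A lattice with an involution is a direct sum of trivial, sign and regular representations. The two eigenspaces of $\tau$ have equal dimension. So $\Lambda$ is a sum of rank-two lattices of types I and II, and $P$ splits accordingly.

Apply $-\tau$ to one summand and the identity to the others. This map commutes with $\tau$ and has determinant $-1$. It also preserves the isomorphism class of $P$:

* In type I it replaces $L_1$ by $L_1^{-1}$. These bundles are isomorphic, because by Lemma 6(c) the group of linear bundles is killed by 2 when $S=\emptyset$.
* In type II it exchanges $L_1$ and $L_2$. They have equal degree, so they are isomorphic by Lemma 6(a).

The resulting self-map of $P$ lifts to the universal cover and gives the required automorphism. ∎

## 8. Moduli: proof of Theorem A(4)

Fix a minimal real surface $X\in\mathcal N$. A *marked surface* is a minimal real surface $X'\in\mathcal N$ with an isomorphism $\Pi\to\Pi'$ of sign $(+,+)$. An isomorphism of marked surfaces is a $\Pi$-equivariant biholomorphism of their universal covers. By §3, the surfaces admitting a marking are exactly the deformations of $X$.

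Let $u$ generate $\Lambda^\tau$, with $(u,v)$ positively oriented. Scale the coordinate $w$ so that $v=i$. Then $u=t$ for some $t>0$, and $\tau$ is complex conjugation. A marked surface is thus an action
$$\pi(z,w)=(\rho(\pi)z,\ A_\pi w+f_\pi(z)).$$
As in Lemma 2, marked isomorphisms have the form $(z,w)\mapsto(kz,\,w+h(z))$, with $k\in\operatorname{Aut}U$ and $h\in\mathcal O(U)$. So $t$ and the class $y=[\rho]$ in the Teichmüller space of $Q$ are invariants.

This Teichmüller space is a real-analytic cell. Its dimension is $3g-3+n$, except that it is $1$ when $(g,n)=(1,0)$. See [MS] for the hyperbolic case; in the Euclidean case it is the space of invariant flat metrics up to scale. Choose representatives $\rho_y$ that depend real-analytically on $y$ and have constant coarea.

**One action for each $(y,t)$.** Let $\psi=|z|^2$ on $\mathbb C$, or $\psi=-\log\operatorname{Im}z$ on $\mathbb H$. Then $dd^c\psi$ is a non-zero constant multiple of the area form. For an isometry $q$, the function $\psi\circ q-\psi$ is therefore harmonic.

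Write this function as $\operatorname{Re}\ell_q$, where $\ell_q$ is holomorphic or antiholomorphic as $q$ is, and $\operatorname{Im}\ell_q$ vanishes at a fixed base point. Then
$$C(q,q')=\ell_q\circ q'+A_q\ell_{q'}-\ell_{qq'}$$
is an imaginary constant. It is the group cocycle corresponding to $i\,dd^c\psi$ under the de Rham isomorphism, up to a non-zero universal factor.

With $Q$ acting on $\mathbb C$ through $A$, we have $H^2(Q,\mathbb C)=i\mathbb R$. The class of $C$ in this group is non-zero and independent of $y$, because the coarea is constant. The extension class of $\Pi$ is $\pm di$. So it equals $a[C]$ for a real constant $a\ne0$ independent of $(y,t)$.

Hence there are constants $b_\pi$, with $b_\lambda=\lambda$ for $\lambda\in\Lambda$, such that
$$f^{y,t}_\pi=a\,\ell_{\rho_y(\pi)}+b_\pi$$
defines an action. On a finite presentation of $\Pi$, the conditions on the $b_\pi$ form a solvable real-linear system. Its matrix is fixed and its right-hand side is real-analytic in $(y,t)$. So the $b_\pi$ can be chosen real-analytically.

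**All actions with given $(y,t)$.** Modulo the substitutions $w\mapsto w+h(z)$, they form a torsor under
$$H^1(Q,\mathcal O(U))=H^1(B,\mathcal O_B)^{Q/\Delta}\cong H^1(B,\mathbb R)^{Q/\Delta}=\operatorname{Hom}(Q,\mathbb R)\cong\mathbb R^g .$$
Each is therefore represented by $f^{y,t}_\pi+\mu(\pi)$ for a unique $\mu\in\operatorname{Hom}(Q,\mathbb R)$. All these actions are proper and cocompact, and the torsion-free group $\Gamma$ acts freely.

It remains to divide by the automorphisms $k$ that centralise $\rho_y(Q)$. Only the identity does so unless $(g,n)=(1,0)$. Outside that case, the parameters $(y,t,\mu)$ form a cell of dimension $(3g-3+n)+1+g=4g-2+n$.

If $(g,n)=(1,0)$, choose $\rho_y$ so that the antiholomorphic elements have linear part $z\mapsto\bar z$. The centraliser then consists of the translations $z\mapsto z+x$ with $x\in\mathbb R$. For $q(z)=z+b$ we have $\ell_q=2\bar bz+\text{const}$. So conjugation by
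$$(z,w)\mapsto(z+x,\ w-2axz)$$
changes $\mu(q)$ by $-4ax\operatorname{Re}b$. Thus $\mu$ can be normalised to zero. The remaining parameters $(y,t)$ form a cell of dimension $2=4g-2+n$. ∎

In particular, the moduli space of each deformation class is the quotient of one real-analytic cell by changes of marking. This extends the irreducibility theorem of [Fr] to all minimal surfaces in $\mathcal N$.

## References

[BHH] I. Biswas, J. Huisman, J. Hurtubise, *The moduli space of stable vector bundles over a real algebraic curve*, Math. Ann. 347 (2010), 201–233.

[CF1] F. Catanese, P. Frediani, *Real hyperelliptic surfaces and the orbifold fundamental group*, J. Inst. Math. Jussieu 2 (2003), 169–233.

[CF2] F. Catanese, P. Frediani, *Real structures on torus bundles and their deformations*, arXiv:math/0601108.

[CS] F. Catanese, M. Schütt, *Numerically trivial automorphisms of elliptic surfaces III: the non-algebraic case*, arXiv:2607.19882.

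[DIK] A. Degtyarev, I. Itenberg, V. Kharlamov, *Finiteness and quasi-simplicity for symmetric K3-surfaces*, Duke Math. J. 122 (2004), 1–49.

[FM] R. Friedman, J. Morgan, *Smooth Four-Manifolds and Complex Surfaces*, Springer, 1994.

[Fr] P. Frediani, *Real Kodaira surfaces*, Collect. Math. 55 (2004), 61–96; arXiv:math/0404390.

[J] J. Jost, *Compact Riemann Surfaces*, 3rd ed., Springer, 2006.

[Kh] Z. Khaled, *Real structures on primary Hopf surfaces*, arXiv:2310.05265.

[LR] K. B. Lee, F. Raymond, *Seifert Fiberings*, Math. Surveys Monogr. 166, AMS, 2010.

[MS] A. M. Macbeath, D. Singerman, *Spaces of subgroups and Teichmüller space*, Proc. London Math. Soc. 31 (1975), 211–256.

[W] C. T. C. Wall, *Geometric structures on compact complex analytic surfaces*, Topology 25 (1986), 119–153.
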